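# The geometrical form for the string space-time action to all orders in α′

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that, to all orders in α′, the tree-level action for the metric, the antisymmetric field and the dilaton of the bosonic string follows from its purely gravitational part by a change of the connection and of the measure. The new connection has totally antisymmetric torsion and vector nonmetricity, and it preserves the dilaton measure. The Lagrangian contains only the metric, the curvature and its covariant derivatives, and is averaged over the two signs of the torsion. No field is constrained or redefined. The torsion and the nonmetricity receive α′ corrections, which we construct recursively. At first order we find them in closed form, and the string action becomes the Einstein–Gauss–Bonnet action of a single connection.

## 1 Introduction

The Lagrangian of general relativity is made from the metric and the curvature of one connection. The closed string adds the antisymmetric field $B_{\mu\nu}$, the dilaton $\Phi$, and an infinite series of corrections in $\alpha'$. Scherk and Schwarz [1] proposed to read the two new fields as torsion and nonmetricity. In its strongest form, their proposal asks whether the complete string action is just its gravitational part, with a generalized connection in place of the Christoffel one.

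For the two-derivative action there are several answers. Dereli and Tucker [2] treated four dimensions. Saa [3] obtained this action in any dimension from the scalar curvature of a metric-compatible connection, with a measure that is not parallel. Popović and Sazdović [4] derived a connection from the world-sheet equations, and required the measure to be parallel and to allow integration by parts. Their Lagrangian contains the squares of torsion and nonmetricity. It agrees with the string Lagrangian only if the dilaton obeys $(\partial\Phi)^2=e^{-4\Phi}$ and a remainder proportional to $1/(\partial\Phi)^2$ is dropped. Exact descriptions also exist in generalized geometry, where the tangent bundle is doubled [5, 6].

At higher orders the connection with torsion $H=dB$ describes the four-point couplings of the type II string [7], but not the five-point ones [8]. For the bosonic string, torsion proportional to $H$ is incompatible with the Gauss–Bonnet form of the first correction [9]. Garousi [10] wrote the six- and eight-derivative couplings in terms of the torsionful curvature, but explicit powers of $H$ remain. Closest to our approach is the action of Bergshoeff and de Roo [11], extended to the bosonic string by Marqués and Núñez [12]. There the three-form is itself corrected, and the term of order $\alpha'$ is a square of the curvature. Recent work extends this construction to higher orders using T-duality [13].

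In this article we answer the question to all orders in $\alpha'$, on the ordinary tangent bundle. We keep the requirements of ref. [4] on the measure, and take from refs. [11, 12] the idea that the connection may depend on $\alpha'$. We find that every coupling of $B_{\mu\nu}$ and $\partial_\mu\Phi$ can then be moved into the connection, so that neither torsion nor nonmetricity appears explicitly in the Lagrangian. The method is a completion of squares, order by order, as in the formal Morse lemma. The delicate point is to make the connection reduce to the Christoffel one in purely gravitational backgrounds.

In Sec. 2 we specify the class of actions. In Sec. 3 we construct the connections compatible with the dilaton measure and compute their scalar curvature. In Sec. 4 we derive the all-order result, work out the first correction for the bosonic string, and show which parts of the construction cannot be dropped. Appendix A treats the couplings linear in the dilaton.

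## 2 The effective action

We work in $D\geq 3$ dimensions. The Christoffel connection of $G_{\mu\nu}$ has covariant derivative $D_\mu$ and curvature $R^\rho{}_{\sigma\mu\nu}$. We put $a_\mu=\partial_\mu\Phi$ and $H_{\mu\nu\rho}=\partial_\mu B_{\nu\rho}+\text{cyclic}$. The tree-level action of the massless fields is [14, 15]

$$
S=\int d^Dx\,\Omega\,L,\qquad \Omega=\sqrt{-G}\,e^{-2\Phi}, \tag{2.1}
$$

$$
L=L_0+\sum_{k\geq1}\alpha'^kL_k,\qquad L_0=R-\frac1{12}H^2+4a^2 . \tag{2.2}
$$

All series in $\alpha'$ are formal. A constant term proportional to $D-26$ can be carried along unchanged, and we omit it.

By a **local tensor** we mean a finite sum, with constant coefficients, of products of the tensors $D^jR^\rho{}_{\sigma\mu\nu}$, $D^jH$ and $D^ja$, contracted with the metric. The **order** of a monomial is its number of derivatives, where the curvature counts as two, and $H$ and $a$ count as one. Its **degree** is the number of factors $D^jH$ and $D^ja$. A tensor has degree at least $d$ if all its monomials do.

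We will use only the fact that $L_k$ is a local scalar of order $2k+2$. Our results therefore hold in every covariant scheme, including the orders whose coefficients have not been computed. For the bosonic and type II strings, $L$ is also even in $H$. The **gravitational part** $L^G=R+\sum\alpha'^kL_k^G$ is obtained by setting $H=a=0$.

We write $P\simeq P'$ if $P-P'=(D_\mu-2a_\mu)V^\mu$ with $V^\mu$ local. Then $\Omega P$ and $\Omega P'$ differ by a total derivative. Integration by parts takes the form

$$
(D_\mu U)\cdot V^\mu\simeq-U\cdot(D_\mu-2a_\mu)V^\mu . \tag{2.3}
$$

Let $P$ be a local scalar of order $2k+2$ and degree at least $d\geq1$. In each monomial choose a factor $D^jH$ or, if there is none, a factor $D^ja$. Remove its derivatives by using (2.3) $j$ times. This never lowers the degree and never changes the number of factors $H$. We obtain

$$
P\simeq H^{\mu\nu\rho}Y_{\mu\nu\rho}+a^\mu Z_\mu , \tag{2.4}
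$$

where the three-form $Y$ and the vector $Z$ are local, of order $2k+1$ and of degree at least $d-1$. If $P$ is even in $H$, then $Y$ is odd and $Z$ is even.

## 3 The geometry of the space-time

### 3.1 Torsion, nonmetricity and curvature

An affine connection defines the derivative $\nabla_\mu V^\rho=\partial_\mu V^\rho+\Gamma^\rho_{\mu\nu}V^\nu$ (see [16] for a review). It differs from the Christoffel connection by a tensor $N^\rho{}_{\mu\nu}$. Its **torsion** and **nonmetricity** are

$$
T^\rho{}_{\mu\nu}=N^\rho{}_{\mu\nu}-N^\rho{}_{\nu\mu},\qquad
Q_{\mu\rho\sigma}=-\nabla_\mu G_{\rho\sigma}=N_{\rho\mu\sigma}+N_{\sigma\mu\rho}. \tag{3.1}
$$

Its **curvature** is

$$
\hat R^\rho{}_{\sigma\mu\nu}=R^\rho{}_{\sigma\mu\nu}+\Big[D_\mu N^\rho{}_{\nu\sigma}+N^\rho{}_{\mu\lambda}N^\lambda{}_{\nu\sigma}-(\mu\leftrightarrow\nu)\Big]. \tag{3.2}
$$

With $t^\rho=G^{\mu\nu}N^\rho{}_{\mu\nu}$, the scalar curvature $\hat R=G^{\sigma\nu}\hat R^\rho{}_{\sigma\rho\nu}$ becomes

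$$
\hat R=R+D_\rho t^\rho-D^\sigma N^\rho{}_{\rho\sigma}+N^\rho{}_{\rho\lambda}t^\lambda-N_{\rho\nu\lambda}N^{\lambda\rho\nu}. \tag{3.3}
$$

We call the connection **local** if $N=\sum_{k\geq0}\alpha'^kN_k$, with $N_k$ a local tensor of order $2k+1$.

### 3.2 The space-time measure

Following ref. [4], we ask that the measure be parallel and that it allow integration by parts:

$$
\partial_\mu\Omega-\Gamma^\rho_{\mu\rho}\Omega=0,\qquad
\Omega\,\nabla_\mu V^\mu=\partial_\mu(\Omega V^\mu). \tag{3.4}
$$

In that reference the connection is given, and these conditions determine the measure. We instead keep the string measure (2.1) and read them as conditions on the connection,

$$
N^\rho{}_{\mu\rho}=N^\rho{}_{\rho\mu}=-2a_\mu . \tag{3.5}
$$

A connection satisfying (3.5) will be called **admissible**. For such a connection, (3.3) reads

$$
\hat R=R+4a^2-N_{\rho\nu\lambda}N^{\lambda\rho\nu}+(D_\mu-2a_\mu)(t^\mu+2a^\mu). \tag{3.6}
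$$

### 3.3 The stringy connection

Take any three-form $\mathcal H$, any vector $v$ and a constant $\epsilon$, and put

$$
N_{\rho\mu\nu}=\epsilon\,\mathcal H_{\rho\mu\nu}+G_{\rho\mu}v_\nu+G_{\rho\nu}v_\mu+G_{\mu\nu}w_\rho,\qquad w=-2a-(D+1)v . \tag{3.7}
$$

Torsion-free connections of this type, with $v$ and $w$ gradients, are familiar in the geometry of manifolds with density [17]. Both traces in (3.5) equal $(D+1)v+w=-2a$, so the connection is admissible. In the quadratic term of (3.6) the three-form does not mix with the vectors, and

$$
\begin{aligned}
N_{\rho\nu\lambda}N^{\lambda\rho\nu}&=\epsilon^2\mathcal H^2+(D+3)v^2+2(D+1)\,v\cdot w+w^2\\
&=\epsilon^2\mathcal H^2+4a^2-(D-1)(D+2)v^2 .
\end{aligned}
$$

The term $4a^2$ cancels, and we are left with

$$
\hat R\simeq R-\epsilon^2\mathcal H^2+(D-1)(D+2)\,v^2 . \tag{3.8}
$$

This fixes the leading order. A local tensor $N_0$ of order one is a combination of $H_{\rho\mu\nu}$, $G_{\rho\mu}a_\nu$, $G_{\rho\nu}a_\mu$ and $G_{\mu\nu}a_\rho$. The conditions (3.5) force it into the form (3.7), with $\mathcal H=H$ and $v=ba$ for some constant $b$. The only total derivatives of order two are the multiples of $D_\mu a^\mu-2a^2$. Hence $\hat R\simeq L_0$ holds if and only if

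$$
\epsilon^2=\frac1{12},\qquad b^2=\frac4{(D-1)(D+2)} . \tag{3.9}
$$

The leading connection is therefore unique up to two signs. The value of $\epsilon^2$ is the same as in ref. [3]. From now on we take

$$
\epsilon=\frac1{2\sqrt3},\qquad b=-\frac2{\sqrt{(D-1)(D+2)}} .
$$

The negative sign of $b$ is needed in Appendix A.

We now define the **stringy connections**

$$
\Gamma^\rho_{\pm\mu\nu}=\left\{{}^{\,\rho}_{\mu\nu}\right\}\pm\epsilon\,\mathcal H^\rho{}_{\mu\nu}-2G_{\mu\nu}a^\rho
+b\Big[\delta^\rho_\mu\mathcal A_\nu+\delta^\rho_\nu\mathcal A_\mu-(D+1)G_{\mu\nu}\mathcal A^\rho\Big], \tag{3.10}
$$

$$
\mathcal H=H+\sum_{k\geq1}\alpha'^k\mathcal H_k,\qquad
\mathcal A=a+\sum_{k\geq1}\alpha'^k\mathcal A_k . \tag{3.11}
$$

They differ only by the order of the lower indices. For every choice of the local corrections $\mathcal H_k$ and $\mathcal A_k$ they are admissible, their torsion is $\pm\mathcal H/\sqrt3$, and

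$$
\hat R\simeq R-\frac1{12}\mathcal H^2+4\mathcal A^2 . \tag{3.12}
$$

We denote the uncorrected connections by $\Gamma^{(0)}_\pm$. From (3.1), both have the nonmetricity

$$
Q_{\mu\rho\sigma}=b\Big[2a_\mu G_{\rho\sigma}+\theta\,(G_{\mu\rho}a_\sigma+G_{\mu\sigma}a_\rho)\Big],\qquad
\theta=\sqrt{(D-1)(D+2)}-D . \tag{3.13}
$$

Since $D^2<D^2+D-2<(D+\frac12)^2$, we have

$$
0<\theta<\tfrac12 . \tag{3.14}
$$

## 4 The space-time action

### 4.1 The space-time Lagrangian

By a **curvature Lagrangian** we mean a series

$$
F(\Gamma)=\hat R+\sum_{k\geq1}\alpha'^kF_k(\Gamma). \tag{4.1}
$$

Here $F_k$ has order $2k+2$. It is a sum, with constant coefficients, of products of the tensors $\nabla^j\hat R^\rho{}_{\sigma\mu\nu}$, contracted with undifferentiated metrics. Thus $T$, $Q$, $H$ and $a$ do not appear in it explicitly.

We will prove two statements. The first is our main result.

**(I)** *Let $L$ be any Lagrangian (2.2) that is even in $H$. There are a curvature Lagrangian $F$ and local stringy connections $\Gamma_\pm$ such that, to all orders in $\alpha'$ and up to a boundary term,*

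$$
S=\frac12\int d^Dx\,\Omega\,\big[F(\Gamma_+)+F(\Gamma_-)\big]. \tag{4.2}
$$

*For $H=a=0$ both connections equal the Christoffel connection. Evaluated on the Christoffel connection, $F$ equals the gravitational part $L^G$ up to a divergence.*

**(II)** *For any Lagrangian (2.2), even or not, there are a curvature Lagrangian $F$ and a single local stringy connection $\Gamma_+$ such that $L\simeq F(\Gamma_+)$.*

In (II) we do not claim that $\Gamma_+$ reduces to the Christoffel connection, or that $F$ reduces to $L^G$.

### 4.2 Construction to all orders

We prove (I) by induction on the power of $\alpha'$. A bar will denote the average over $\Gamma_\pm$. We will choose each $\mathcal H_k$ odd in $H$, each $\mathcal A_k$ even in $H$, and both of degree at least one. The substitution $H\to-H$ then exchanges $\Gamma_+$ and $\Gamma_-$, so averaged quantities are even in $H$.

At order zero the statement is (3.12). Suppose that $F_j$, $\mathcal H_j$ and $\mathcal A_j$ have been found for $1\leq j<k$, so that $L\simeq\bar F$ below order $\alpha'^k$. Set all higher terms to zero, and let $P_k$ be the coefficient of $\alpha'^k$ in $L-\bar F$. It is a local scalar of order $2k+2$, even in $H$. Every contribution of $\bar F$ to it contains some $\mathcal H_j$ or $\mathcal A_j$, and so has positive degree. The part of $P_k$ of degree zero is therefore $L_k^G$.

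Now switch on $F_k$, $\mathcal H_k$ and $\mathcal A_k$. The lower orders do not change. The new corrections of the connection reach order $\alpha'^k$ only through $\hat R$, because all other terms of $F$ carry a further power of $\alpha'$. By (3.12), the equation to be solved is

$$
P_k\simeq\bar F_k(\Gamma^{(0)})-\frac16H^{\mu\nu\rho}\mathcal H_{k\,\mu\nu\rho}+8a^\mu\mathcal A_{k\,\mu}. \tag{4.3}
$$

We solve it in three steps.

*Degree zero.* Write $L_k^G$ as a sum of contractions of the tensors $D^jR^\rho{}_{\sigma\mu\nu}$, with all metrics outside the derivatives. Replace $D^jR$ by $\nabla^j\hat R$, and call the result $F'_k$. By (3.2), the difference $\nabla^j\hat R-D^jR$ has degree at least one. So does $P_k-\bar F'_k(\Gamma^{(0)})$.

*Degree one.* This remainder is even in $H$, so its monomials of degree one contain one factor $D^ja$ and no $H$. Integrating by parts, we get

$$
P_k-\bar F'_k(\Gamma^{(0)})\simeq a_\mu V^\mu+(\text{degree at least two}), \tag{4.4}
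$$

where $V^\mu$ is made from the metric alone. We cannot absorb this term into $\mathcal A_k$, which would then be nonzero in purely gravitational backgrounds. We use instead the freedom to add a divergence to $L^G_k$.

Let $\hat V^\mu$ be obtained from $V^\mu$ by the replacement $D^jR\to\nabla^j\hat R$. In Appendix A we construct a sum $C_k$ of complete contractions of the tensors $\nabla^j\hat R$, of order $2k+2$, with two properties. It is an ordinary divergence for the Christoffel connection, and

$$
C_k(\Gamma^{(0)}_\pm)\simeq a_\mu\hat V^\mu(\Gamma^{(0)}_\pm). \tag{4.5}
$$

Since $\hat V^\mu-V^\mu$ has degree at least one, the choice

$$
F_k=F'_k+C_k \tag{4.6}
$$

makes $P_k-\bar F_k(\Gamma^{(0)})$ equivalent to a scalar of degree at least two, even in $H$.

*Higher degree.* Apply (2.4) with $d=2$ to this scalar. It gives an odd three-form $Y$ and an even vector $Z$, both of degree at least one. Equation (4.3) is then solved by

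$$
\mathcal H_k=-6Y,\qquad \mathcal A_k=\frac18Z . \tag{4.7}
$$

These have the required order, parity and degree, so the induction continues. All corrections vanish for $H=a=0$, and on the Christoffel connection $F_k$ is $L_k^G$ plus a divergence. This proves (I).

For (II) we use $\Gamma_+$ alone, and impose no condition on the parity or degree of the corrections. Equation (4.3) holds without the bar. Let $F_k$ be obtained from the degree zero part of $P_k$ by the replacement $D^jR\to\nabla^j\hat R$. Then $P_k-F_k(\Gamma_+^{(0)})$ has degree at least one. Equation (2.4) with $d=1$, followed by (4.7), completes the step and proves (II).

### 4.3 The bosonic string at order α′

We start from the first correction of Metsaev and Tseytlin [15], in the scheme of Meissner (eq. (4.5) of ref. [18], with $\lambda_0=-\frac14$). It already has the form (2.4):

$$
4L_1=E_G+H^{\mu\nu\rho}Y_{\mu\nu\rho}+a^\mu Z_\mu . \tag{4.8}
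$$

Here $E_G=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2$ is the Gauss–Bonnet term. With $H^2_{\mu\nu}=H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}$ and $Da=D_\mu a^\mu$,

$$
\begin{aligned}
Y_{\mu\nu\rho}={}&-\tfrac12R_{\mu\nu}{}^{\kappa\lambda}H_{\kappa\lambda\rho}
+\big(R_{\mu\lambda}+2D_\mu a_\lambda-\tfrac18H^2_{\mu\lambda}\big)H^\lambda{}_{\nu\rho}\\
&-\tfrac16\big(R+4Da-4a^2-\tfrac1{24}H^2\big)H_{\mu\nu\rho}
+\tfrac1{24}H_{\mu\alpha}{}^\beta H_{\nu\beta}{}^\gamma H_{\rho\gamma}{}^\alpha ,\\
Z_\mu={}&-16\big(R_{\mu\nu}-\tfrac12G_{\mu\nu}R\big)a^\nu+16(Da-a^2)a_\mu ,
\end{aligned} \tag{4.9}
$$

where $Y$ is understood to be antisymmetrized with unit weight.

For an arbitrary connection we define the Gauss–Bonnet term by

$$
E(\Gamma)=\frac14\,\delta^{\mu\nu\kappa\lambda}_{\rho\sigma\alpha\beta}\,\hat R^{\rho\sigma}{}_{\mu\nu}\hat R^{\alpha\beta}{}_{\kappa\lambda}, \tag{4.10}
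$$

where $\delta$ is the determinant of Kronecker symbols. For the Christoffel connection it equals $E_G$.

In the next three formulas, $N$ and $\hat R$ belong to $\Gamma_+^{(0)}$. Introduce

$$
W^{\mu\nu}{}_{\rho\sigma}=\frac14\,\delta^{\mu\nu\kappa\lambda}_{\rho\sigma\alpha\beta}\,(R+\hat R)^{\alpha\beta}{}_{\kappa\lambda}.
$$

Factorizing the difference of squares, and using (3.2) and (2.3), we find

$$
E(\Gamma^{(0)}_+)-E_G=2W^{\mu\nu}{}_{\rho\sigma}\big(D_\mu N^\rho{}_\nu{}^\sigma+N^\rho{}_{\mu\lambda}N^\lambda{}_\nu{}^\sigma\big)\simeq N^{\rho\nu\sigma}J_{\rho\nu\sigma},
$$

$$
J_{\rho\nu\sigma}=-2(D^\mu-2a^\mu)W_{\mu\nu\rho\sigma}+2N^{\lambda\mu}{}_\rho\,W_{\mu\nu\lambda\sigma}. \tag{4.11}
$$

The part of $J$ of degree zero vanishes by the Bianchi identity for $R^\rho{}_{\sigma\mu\nu}$, so no term $C_1$ is needed. Inserting the explicit form of $N$ gives

$$
N^{\rho\nu\sigma}J_{\rho\nu\sigma}=\epsilon H^{\rho\nu\sigma}J_{\rho\nu\sigma}+a^\mu j_\mu,\qquad
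j_\mu=b\big(J^\lambda{}_{\lambda\mu}+J^\lambda{}_{\mu\lambda}\big)-\big[2+(D+1)b\big]J_{\mu\lambda}{}^\lambda .
$$

Hence $4L_1-E(\Gamma_+^{(0)})\simeq H\cdot(Y-\epsilon J)+a\cdot(Z-j)$, and (4.7) yields

$$
\mathcal H_{1\,\mu\nu\rho}=-\frac32\big(Y-\epsilon J\big)_{[\mu\nu\rho]},\qquad
\mathcal A_{1\,\mu}=\frac1{32}(Z-j)_\mu . \tag{4.12}
$$

Both vanish for $H=a=0$. With these corrections in (3.10), the bosonic string action becomes

$$
S=\int d^Dx\,\Omega\left[\hat R(\Gamma_+)+\frac{\alpha'}4E(\Gamma_+)\right]+O(\alpha'^2). \tag{4.13}
$$

At this order a single connection suffices, and the Lagrangian is exactly the Einstein–Gauss–Bonnet one.

### 4.4 Limits of the geometrical form

A field redefinition changes $L_1$ only by total derivatives and by terms proportional to the leading field equations. We test $L_1$ on two solutions in $D=26$ where both kinds of terms vanish. The conclusions are then independent of the scheme.

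*The higher curvature terms cannot be absorbed into the connection.* Take the Schwarzschild metric times a flat space, with $H=a=0$. Every local vector of order three is a multiple of $\partial_\mu R$ here, and so vanishes. Thus all total derivatives of order four vanish. For any local connection we also have $N_0=0$, so by (3.3) the term of order $\alpha'$ in $\hat R$ is the divergence of such a vector. But $4L_1=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\neq0$. No local connection turns the bosonic string action into a pure Einstein–Hilbert action.

*The correction of the connection in (4.13) is necessary.* Take $AdS_3\times S^3\times\mathbb R^{20}$ with constant dilaton. Let $H$ be $h$ times the volume form on each curved factor, and let their scalar curvatures be $\mp\frac32h^2$. All local vectors are covariantly constant, so total derivatives again vanish.

On this background $E_G=-\frac92h^4$, and each curved factor contributes $(-\frac32+3-\frac32+\frac14)h^4=\frac14h^4$ to $H\cdot Y$. Hence $4L_1=-4h^4$. The uncorrected connection has scalar curvatures $\mp h^2$ on the two factors, which gives $E(\Gamma^{(0)}_\pm)=-2h^4$. The two values differ, in agreement with ref. [9].

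*The connection of ref. [4] cannot give the exact action.* That connection depends on the dilaton only through $a^\rho a_\sigma/a^2$ and $a^\rho D_\mu a_\nu/a^2$, so it is invariant under $\Phi\to\lambda\Phi$. Its parallel measure $\sqrt{-G}\,(a^2)^{1/2}$ is only multiplied by a constant. The field equations of any action made from these objects and the metric are therefore invariant under this rescaling. The string equations are not: $S^3$ times a flat space with a linear dilaton solves them only if $4a^2=h^2$. The mismatch found in ref. [4] cannot be removed by a different choice of invariants or coefficients.

## 5 Conclusions

We showed that the proposal of Scherk and Schwarz can be realized to all orders in $\alpha'$, once the connection is allowed to depend on $\alpha'$. For the bosonic string and the NS-NS sector of the type II string, the tree-level action is its gravitational part, written with a suitable divergence and evaluated on the connections (3.10). The measure $\sqrt{-G}\,e^{-2\Phi}$ is parallel and allows integration by parts at every order. The dilaton is unconstrained, and the construction is regular at $(\partial\Phi)^2=0$.

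The metric and the connection retain all the gauge-invariant local information. The trace (3.5) gives $\partial_\mu\Phi$, the torsion gives $\mathcal H$, and the series (3.11) can be inverted for $H$. The equation $dH=0$ then becomes a corrected Bianchi identity for the torsion.

The proof of (II) never uses $dH=0$. It therefore also covers the heterotic string without gauge fields, with $H$ including the Lorentz Chern–Simons form.

One may prefer the leading torsion to be $H$ itself, as in the world-sheet equations. It is enough to take $\epsilon=\frac12$ and to replace $\hat R$ by $\hat R+\frac16T_{\rho\mu\nu}T^{\rho\mu\nu}$ in (4.1). The right-hand side of (3.12) is unchanged, so both proofs go through. The torsion then appears explicitly in that one term only.

Our result rewrites a given effective action and does not determine its unknown coefficients. The corrections $\mathcal H_k$ and $\mathcal A_k$ are not unique, because the decomposition (2.4) is not. We also make no claim about convergence in $\alpha'$. It would be interesting to know whether T-duality selects preferred corrections, as it does for the three-form of ref. [12].

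## Appendix A. Couplings linear in the dilaton

Here we construct the scalar $C_k$ of (4.5). The connection is either of $\Gamma^{(0)}_\pm$, and $m=2k+1$.

Let $X$ be an uncontracted product of $r$ factors $\nabla^j\hat R^\rho{}_{\sigma\mu\nu}$, of total order $m$. It has $r$ upper and $m+r$ lower indices. Each factor has order at least two and $m$ is odd, so $2r\leq m-1$.

Add one more lower index, labelled $0$, and let $\pi$ be a pairing of all $m+2r+1$ indices. It consists of at most $m$ pairs. To each pair $e$ we assign a number $s_e$:

- $s_e=1$ for two lower indices, contracted with $G^{\mu\nu}$;
- $s_e=-1$ for two upper indices, contracted with $G_{\mu\nu}$;
- $s_e=0$ for one upper and one lower index.

Counting upper and lower indices gives

$$
\sum_es_e=\frac{m+1}2 . \tag{A.1}
$$

Define the vector $X^\mu_\pi$ by requiring that, for every covector $z$, the scalar $z_\mu X^\mu_\pi$ be the contraction of $z\otimes X$ according to $\pi$. Let $C_\pi$ be the same contraction of $\nabla X$, with the derivative carrying the index $0$. By the Leibniz rule, $C_\pi$ is a term allowed in $F_k$. For the Christoffel connection it is the divergence $D_\mu X^\mu_\pi$.

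For the stringy connection, (3.4) gives $\nabla_\mu X^\mu_\pi\simeq0$. This divergence equals $C_\pi$ plus the terms in which the derivative acts on a metric. Since $\nabla_\mu G^{\rho\sigma}=Q_\mu{}^{\rho\sigma}$ and $\nabla_\mu G_{\rho\sigma}=-Q_{\mu\rho\sigma}$, each pair $e$ contributes $s_e$ times the contraction with $Q_\mu$ inserted on that pair. With (3.13), these contributions are of three kinds.

1. The term $2b\,a_\mu G_{\rho\sigma}$ leaves the pairing unchanged. By (A.1), its sum over all pairs is $b(m+1)\,a\cdot X_\pi$.

2. On the pair $e_0=(0,n)$ containing the index $0$, the terms proportional to $\theta$ give $b\,\theta(D+1)s_{e_0}\,a\cdot X_\pi$. Here $s_{e_0}$ is $0$ or $1$, because $0$ is a lower index.

3. On any other pair $e=(i,l)$ they give $b\,\theta s_e\,(a\cdot X_{\pi'}+a\cdot X_{\pi''})$. The pairings $\pi'$ and $\pi''$ arise from $\pi$ by replacing $(0,n)(i,l)$ with $(0,i)(n,l)$ and with $(0,l)(n,i)$.

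Consequently

$$
C_\pi\simeq-b\sum_{\pi'}M_{\pi\pi'}\;a\cdot X_{\pi'} , \tag{A.2}
$$

where $M$ is a constant square matrix indexed by the pairings. It is the same for both signs of the torsion. There are at most $m-1$ pairs of the third kind, so (3.14) implies

$$
M_{\pi\pi}\geq m+1,\qquad
\sum_{\pi'\neq\pi}|M_{\pi\pi'}|\leq2\theta(m-1)<m-1 . \tag{A.3}
$$

The matrix $M$ is thus strictly diagonally dominant, and hence invertible. Indeed, if $Mx=0$ with $x\neq0$, the row belonging to the largest $|x_\pi|$ contradicts (A.3). Inverting (A.2), we obtain

$$
a\cdot X_\pi\simeq-\frac1b\sum_{\pi'}(M^{-1})_{\pi\pi'}\,C_{\pi'} . \tag{A.4}
$$

This step does not require the scalars $a\cdot X_\pi$ to be linearly independent.

The vector $\hat V^\mu$ in (4.5) is a finite linear combination of vectors $X^\mu_\pi$, for various products $X$. The same linear combination of the right-hand sides of (A.4) is the required $C_k$.
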